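\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title{A short proof of free boundary regularity for spectral partitions with volume and inclusion constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazzoleni, Santos and Tavares described the free boundaries of $k$ disjoint open subsets of a box $\Omega$ that minimize the sum of the first Dirichlet eigenvalues at a given total volume. We give a short proof of their theorem.

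The constraint is replaced by one positive Lagrange multiplier, for which every optimal partition is almost minimizing. A single growth estimate for subharmonic functions then excludes triple points and two-phase points on $\partial\Omega$, gives the Lipschitz bound, and reduces the classification of two-phase blowups to Liouville's theorem. We conclude with known local regularity theorems for Bernoulli problems, and reach the exponent $1/2$ at branching points by treating each phase as a one-phase problem with an obstacle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded Lipschitz domain, $k\ge1$ and $0<a<|\Omega|$. Writing $\lambda(\omega)$ for the first Dirichlet eigenvalue of the Laplacian in $\omega$, we consider
\begin{equation}\label{P}
\inf\Big\{\sum_{i=1}^k\lambda(\omega_i)\ :\ \omega_1,\dots,\omega_k\subset\Omega\text{ nonempty, open and pairwise disjoint},\quad\sum_{i=1}^k|\omega_i|=a\Big\}.
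\end{equation}
The free boundaries of its solutions were described by Mazzoleni, Santos and Tavares in \cite{MST}. The purpose of this note is to prove their theorem by a shorter route.

Given a solution $(\Omega_1,\dots,\Omega_k)$, we use the following subsets of $\partial\Omega_i$:
\begin{itemize}
\item $\Gamma_{OP}(\partial\Omega_i)$, the points in $\Omega$ that lie on no other $\partial\Omega_j$;
\item $\Gamma_{B}(\partial\Omega_i)$, the points on $\partial\Omega$ that lie on no other $\partial\Omega_j$;
\item $\Gamma_{TP}(\partial\Omega_i)$, the points in $\Omega$ that lie on exactly one other $\partial\Omega_j$.
\end{itemize}
A point of $\partial\Omega_i$ is \emph{regular} if near it, in suitable coordinates, $\Omega_i$ is the epigraph of a $C^{1,1/2}$ function. It is \emph{singular} otherwise. Let $N^*$ be the first dimension in which the one-phase Bernoulli functional has a singular homogeneous minimizer. Recall that $N^*\in\{5,6,7\}$ (see \cite{EE} for references).

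\begin{theorem}[{\cite[Theorem 1.1]{MST}}]\label{main}
Problem \eqref{P} has a solution. For every solution $(\Omega_1,\dots,\Omega_k)$ and every $i$, the set $\Omega_i$ is connected, and $\partial\Omega_i$ is the disjoint union of $\Gamma_{OP}(\partial\Omega_i)$, $\Gamma_{TP}(\partial\Omega_i)$ and $\Gamma_B(\partial\Omega_i)$. In addition:
\begin{enumerate}
\item[(1a)] The set $\Reg(\partial\Omega_i\cap\Omega)$ of regular points in $\Omega$ is relatively open, is of class $C^{1,\alpha}$ for all $\alpha\in(0,1/2]$, and contains $\Gamma_{TP}(\partial\Omega_i)$.
\item[(1b)] The set $\Sing(\partial\Omega_i\cap\Omega)$ of singular points in $\Omega$ is relatively closed and has Hausdorff dimension at most $N-5$. It is empty if $N<N^*$ and locally finite in $\Omega$ if $N=N^*$. If $N>N^*$, it is $(N-N^*)$-rectifiable with locally finite $\mathcal H^{N-N^*}$ measure.
\item[(2)] If $\Omega$ is of class $C^{1,1}$, every point of $\partial\Omega_i\cap\partial\Omega$ is regular. Thus $\partial\Omega_i$ splits into a relatively open $C^{1,1/2}$ part, which contains $\Reg(\partial\Omega_i\cap\Omega)$ and $\partial\Omega_i\cap\partial\Omega$, and the set $\Sing(\partial\Omega_i\cap\Omega)$.
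\end{enumerate}
\end{theorem}

\begin{remark}\label{rep}
Deleting a closed set of zero capacity from $\Omega_i$ changes neither its volume nor its eigenvalue, so statements about $\partial\Omega_i$ require a choice of representative. As in \cite{MST}, we take $\Omega_i=\{u_i>0\}$, where $u_i$ is the first eigenfunction. Corollary \ref{equiv} shows that every solution has this form up to such a deletion.

If $N=1$, the solutions consist of $k$ intervals of length $a/k$ and the theorem is trivial. We assume $N\ge2$.
\end{remark}

\subsection{State of the art and related problems}

For $a=|\Omega|$, problem \eqref{P} is the classical optimal partition problem \cite{CL,CTV}, where triple junctions occur. If the constraint is replaced by a term $m\sum_i|\omega_i|$ in the functional, triple junctions were excluded by Bucur and Velichkov \cite{BV}. Regularity for that problem was proved in the plane in \cite{STV}, and in all dimensions by De Philippis, Spolaor and Velichkov \cite{DSV}. The constrained problem with $k=1$ was treated in \cite{BHP,BL,RTV}. For general $k$, existence and Lipschitz continuity of the eigenfunctions are due to \cite{ASST}.

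To our knowledge, \cite{MST} contains the only earlier proof of Theorem \ref{main}. It introduces a nonsmooth penalization as in \cite{AAC}, and shows that it is equivalent to \eqref{P} by means of density estimates, finite perimeter and variations at the reduced boundary. It also uses the Lipschitz theory of \cite{ASST}, a three-phase monotonicity formula, a variable-coefficient version of the formula of \cite{ACF} together with the classical equality case, and the theory of \cite{RTV}. None of this is needed here.

We do keep one deep ingredient of \cite{MST}, the two-phase improvement of flatness of \cite{DSV}. In place of \cite{RTV} we quote local one-phase results from \cite{CLS,DET,DFS,EE}. These theorems are stated in the appendix. None of them involves a volume constraint or more than two phases.

Our proof also covers two points of the statement that need more than the arguments written in \cite{MST}. There, the exponents obtained at two-phase points are $\alpha<1/2$, and the argument on $\partial\Omega$ uses an exterior cone close to a half-space. We obtain $\alpha=1/2$, and any exterior cone suffices.

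\subsection{Strategy of the proof}

In Section \ref{s2} we find a multiplier $\Lambda>0$ common to all phases. The volume change caused by a competitor in a small ball can be undone by a diffeomorphism supported elsewhere, at a price $\Lambda$ per unit volume to first order. Hence every solution almost minimizes $\sum_i(\lambda(\omega_i)+\Lambda|\omega_i|)$, also near contact points. Restoring the volume in this way is Almgren's device \cite{Alm}. For $k=1$ the multiplier appears in \cite{BL,RTV}, and proving its positivity with the frequency function is an idea of \cite{RTV}.

In Section \ref{s3} we show that each phase fills at least half of the space around each point of its closure, in a logarithmic average. So at most two phases meet at a point, and two phases leave no room for the empty region or for the complement of $\Omega$. The computation is Carleman's differential inequality, as in \cite{FH,ACF}, after the classical trick of adding a variable to make eigenfunctions harmonic. Playing such bounds against nondegeneracy goes back to \cite{ACF,BV}. The passage from a bound on $\Delta u_i$ to Lipschitz continuity follows \cite{BHP}.

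Section \ref{s4} derives the free boundary conditions. At a two-phase point the empty region has density zero, so the volume term disappears and blowups are harmonic.

Section \ref{s5} concludes. Near a two-phase point, the surface halfway between the two boundaries is smoother than either of them along the contact set. This is a nonlinear form of the splitting of the linearized problem of \cite{DSV} into a Neumann problem and a Signorini problem. It provides an obstacle to which the theorem of Chang-Lara and Savin \cite{CLS} applies. For a related two-phase problem, the exponent $1/2$ was obtained by Ferreri and Velichkov \cite{FV}.

\medskip
\noindent\textbf{Notation.} Functions in $H^1_0(\Omega)$ are extended by zero. We write $x=(x',x_N)$ and $f_\pm=\max\{\pm f,0\}$. Balls of $\R^N$ are denoted by $B_r(x)$, and balls of $\R^{N+1}$ centered at $(x,0)$ by $\mathbf B_r(x)$. Constants may depend on the minimizer.

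\section{The Lagrange multiplier. Existence, saturation of the constraint, almost-minimality}\label{s2}

Let $\A$ be the set of $v\in H^1_0(\Omega;\R^k)$ whose components are nonnegative, nontrivial, and satisfy $v_iv_j=0$ for $i\ne j$. We work with
\begin{equation}\label{R}
\min\{J(v):v\in\A,\ V(v)\le a\},\qquad J(v)=\sum_{i=1}^k\frac{\int|\nabla v_i|^2}{\int v_i^2},\qquad V(v)=|\{v\ne0\}|.
\end{equation}
A normalized minimizing sequence has a subsequence converging weakly in $H^1_0$, strongly in $L^2$ and almost everywhere. By lower semicontinuity and Fatou's lemma, the limit is a minimizer.

From now on $u$ is \emph{any} minimizer, with $\|u_i\|_2=1$. Set
\[
\lambda_i=\int|\nabla u_i|^2,\qquad e_i(\phi)=\int\big(|\nabla\phi|^2-\lambda_i\phi^2\big).
\]
Then $e_i(u_i)=0$ and $J(v)-J(u)=\sum_ie_i(v_i)/\|v_i\|_2^2$.

\subsection{Outer and inner variations}

\begin{lemma}\label{outer}
In the sense of distributions in $\R^N$,
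\begin{equation}\label{eq:outer}
\mu_i:=\Delta u_i+\lambda_iu_i\ge0,\qquad\tfrac12\Delta(u_i^2)=|\nabla u_i|^2-\lambda_iu_i^2.
\end{equation}
\end{lemma}

\begin{proof}
If $0\le\phi\in H^1_0(\Omega)$ vanishes wherever $u_i$ does, minimality gives $e_i(\phi)\ge0$. Let $0\le\varphi\in C_c^\infty(\R^N)$. For $\tau>0$,
\[
0\le e_i((u_i-\tau\varphi)_+)\le e_i(u_i-\tau\varphi)+\lambda_i\tau^2\|\varphi\|_2^2=2\tau\langle\mu_i,\varphi\rangle+O(\tau^2),
\]
so $\mu_i\ge0$. The identity expresses that $\tau\mapsto e_i((1+\tau\varphi)u_i)$ has a local minimum at $0$.
\end{proof}

It follows that $U_i(x,t)=e^{\sqrt{\lambda_i}\,t}u_i(x)$ satisfies
\begin{equation}\label{lift}
\Delta U_i\ge0,\qquad\Delta(U_i^2)=2|\nabla U_i|^2\qquad\text{in }\R^{N+1}.
\end{equation}
Put $M_i(x,r)=\|u_i\|_{L^\infty(B_r(x))}$. The mean value inequality for $U_i$ shows that $u_i$ is bounded and that, for $r\le1$,
\begin{equation}\label{mean}
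M_i(x,r)\le C\fint_{B_{2r}(x)}u_i\le C\,\frac{|\{u_i>0\}\cap B_{2r}(x)|}{|B_{2r}|}\,M_i(x,2r).
\end{equation}

For $\xi\in C_c^\infty(\Omega;\R^N)$, $v\in\A$ and small $\tau$, let $v^\tau=v\circ(\mathrm{id}+\tau\xi)^{-1}\in\A$. By a change of variables, $V(u^\tau)$, $e_i(u_i^\tau)$ and $\|u_i^\tau\|_2^2$ are smooth in $\tau$. The derivatives of $V(u^\tau)$ and $J(u^\tau)$ at $0$ are
\[
\delta V(\xi)=\int_{\{u\ne0\}}\div\xi,\qquad
\delta J(\xi)=\sum_{i=1}^k\int\Big((|\nabla u_i|^2-\lambda_iu_i^2)\div\xi-2\nabla u_i\cdot D\xi\,\nabla u_i\Big).
\]
The distribution $\delta V$ has at least two points in its support. Otherwise $\chi_{\{u\ne0\}}$ would be constant on $\Omega$ minus a point, which is a connected set, whereas $0<V(u)<|\Omega|$. We may therefore fix two fields $\xi^1,\xi^2$ with disjoint supports and $\delta V(\xi^1)=\delta V(\xi^2)=1$.

\begin{proposition}\label{mult}
There is $\Lambda>0$ such that $\delta J=-\Lambda\,\delta V$. Moreover, $V(u)=a$.
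\end{proposition}

\begin{proof}
\textbf{Step 1.} If $\delta V(\xi)<0$, then $u^\tau$ is admissible for small $\tau>0$, so $\delta J(\xi)\ge0$. As both forms are linear and $\delta V\ne0$, this forces $\delta J=-\Lambda\,\delta V$ with $\Lambda\ge0$. If $V(u)<a$, all small variations are admissible and $\Lambda=0$. So it suffices to rule out $\Lambda=0$.

\smallskip
\textbf{Step 2.} Suppose $\delta J=0$. Take a density point of $\{u=0\}$ in $\Omega$, say $0$. Let $\bar\lambda=\max_i\lambda_i$ and $R=\min\{\bar\lambda^{-1/2},\frac12\dist(0,\partial\Omega)\}$. We claim that $u=0$ in $B_R$.

For $r\le R$ define
\[
P(r)=\int_{B_r}\sum_i\lambda_iu_i^2,\qquad D(r)=\int_{B_r}|\nabla u|^2-P(r),\qquad h(r)=\int_{\partial B_r}|u|^2.
\]
Testing the identity in \eqref{eq:outer} with $(r^2-|x|^2)_+$ gives $rh(r)-N\int_{B_r}|u|^2\ge-\bar\lambda r^2\int_{B_r}|u|^2$. Hence
\begin{equation}\label{bulk}
\int_{B_r}|u|^2\le rh(r).
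\end{equation}
The same identity gives $D(r)=\int_{\partial B_r}u\cdot\partial_ru$ for a.e.\ $r$. We also use $\delta J(\psi(|x|)x)=0$ and let $\psi\to\chi_{[0,r]}$. For a.e.\ $r$ we get
\[
rh'=(N-1)h+2rD,\qquad rD'=(N-2)D-2P+2r\int_{\partial B_r}|\partial_ru|^2.
\]
Where $h>0$, the Cauchy--Schwarz inequality and \eqref{bulk} now yield
\[
\Big(\frac{rD}h\Big)'=\frac{2r}{h^2}\Big(h\int_{\partial B_r}|\partial_ru|^2-D^2\Big)-\frac{2P}h\ge-2\bar\lambda r.
\]
If $h(R)>0$, then $rh'/h$ is bounded above by a constant $m$ on the maximal interval $(r_*,R]$ where $h>0$. So $h(r)\ge h(R)(r/R)^m$ there, and $r_*=0$. But at a density point of $\{u=0\}$, \eqref{mean} gives $M_i(0,r)\le o(1)M_i(0,2r)$, so $h$ decays faster than every power. Thus $h(R)=0$, and \eqref{bulk} proves the claim.

By the claim, the density points of $\{u=0\}$ form an open and closed subset of $\Omega$. It is nonempty because $a<|\Omega|$. Hence $u\equiv0$, a contradiction.
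\end{proof}

\subsection{Almost-minimality}

\begin{proposition}\label{almost}
There are $r_0,C>0$ with the following property. Let $v\in\A$ coincide with $u$ outside a ball of radius $r\le r_0$, not necessarily contained in $\Omega$, and let $s=V(v)-a$. Then
\begin{equation}\label{AM}
\sum_{i=1}^ke_i(v_i)+\Lambda s\ge-Cr\Big(|s|+\sum_{i=1}^k|e_i(v_i)|\Big).
\end{equation}
If only the $i$-th component is changed, then
\begin{equation}\label{AM1}
e_i(v_i)+\Lambda s\ge-Cr|s|.
\end{equation}
\end{proposition}

\begin{proof}
Note that $|s|\le|B_r|$. We may assume that the left side of \eqref{AM} is negative, so that $\sum_ie_i(v_i)\le C$. Let $\phi_i=v_i-u_i$. For small $r_0$, Poincar\'e's inequality in the ball gives $e_i(v_i)\ge\frac12\|\nabla\phi_i\|_2^2-C\|\nabla\phi_i\|_2$. Hence $\|\nabla\phi_i\|_2\le C$, then $\|\phi_i\|_2\le Cr$, and so $\|v_i\|_2^2=1+O(r)$.

For small $r_0$, the ball misses the support of $\xi^1$ or of $\xi^2$. Deform with that field. Since $v=u$ near its support,
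\[
V(v^\tau)=a+s+\tau+O(\tau^2),\qquad e_i(v_i^\tau)=e_i(v_i)+b_i\tau+O(\tau^2),\qquad\|v_i^\tau\|_2^2=\|v_i\|_2^2+O(\tau).
\]
Here the $b_i$ and the error terms depend only on $u$ and the field, and $\sum_ib_i=-\Lambda$ by Proposition \ref{mult}. Choose $\tau=-s+O(s^2)$ such that $V(v^\tau)=a$. Then
\[
0\le J(v^\tau)-J(u)=\sum_{i=1}^k\frac{e_i(v_i)-b_is+O(s^2)}{1+O(r)},
\]
which is \eqref{AM}. To obtain \eqref{AM1}, use $|e_i(v_i)|\le|e_i(v_i)+\Lambda s|+\Lambda|s|$ and absorb the first term.
\end{proof}

We decrease $r_0$ so that $r_0\le1/2$, $Cr_0\le\Lambda/2$ in \eqref{AM1}, and no $u_i$ is supported in a closed ball of radius $r_0$.

\section{Nondegeneracy, absence of triple points, Lipschitz continuity}\label{s3}

Let $K_i$ be the support of $u_i$.

\begin{lemma}\label{nondeg}
There is $\kappa>0$ such that $M_i(x,r)\ge\kappa r$ for all $x\in K_i$ and $r\le r_0$.
\end{lemma}

\begin{proof}
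Let $x\in\R^N$ and $r\le r_0$. Let $\psi$ be the radial function about $x$ that equals $0$ in $B_{r/2}(x)$, equals $1$ outside $B_r(x)$, and is affine in the radius in between. Testing the identity in \eqref{eq:outer} with $1-\psi^2$ gives $e_i(\psi u_i)=\int u_i^2|\nabla\psi|^2$. So, by \eqref{AM1},
\[
\tfrac\Lambda2\,|\{u_i>0\}\cap B_{r/2}(x)|\le Cr^{N-2}M_i(x,r)^2.
\]
In view of \eqref{mean}, the quotient $m(x,r)=M_i(x,r)/r$ satisfies $m(x,r/4)\le C_0\,m(x,r)^3$.

Let $\kappa=\frac12C_0^{-1/2}$ and suppose $m(x,r)<\kappa$. For every $y\in B_{r/2}(x)$ we have $m(y,r/2)\le2\kappa$, and by induction $m(y,4^{-n}r/2)\le2\kappa$ for all $n$. Thus $u_i=0$ a.e.\ in $B_{r/2}(x)$, so $x\notin K_i$.
\end{proof}

\subsection{Each phase fills half of the space}

For $x\in\R^N$, let $\sigma_i(\rho)$ be the fraction of the sphere $\partial\mathbf B_\rho(x)$ on which $U_i>0$. Then $\sum_i\sigma_i\le1$ for a.e.\ $\rho$.

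\begin{lemma}\label{growth}
For $x\in\R^N$ and $r\le r_0$, with $C$ independent of $x$ and $r$,
\begin{equation}\label{upper}
M_i(x,r)\le C\exp\Big(-2\int_r^1\frac{1-\sigma_i(\rho)}\rho\,d\rho\Big).
\end{equation}
Consequently,
\begin{equation}\label{half}
\int_r^1\Big(\sigma_i(\rho)-\frac12\Big)\frac{d\rho}\rho\ge-C\qquad\text{if }x\in K_i.
\end{equation}
\end{lemma}

\begin{proof}
Write $U=U_i$ and $n=N+1\ge3$, and take averages over $\partial\mathbf B_\rho(x)$. Set
\[
f(\rho)=\fint U^2,\qquad I(\rho)=\tfrac12\big(\rho f'+(n-2)f\big)=\fint\Big(\rho\,U\partial_\rho U+\frac{n-2}2U^2\Big).
\]
By \eqref{lift}, $f'\ge0$ and $I$ is locally absolutely continuous, with $I'=\frac12(\rho f''+(n-1)f')=\rho\fint|\nabla U|^2$. Apply the Friedland--Hayman inequality (Theorem \ref{tFH}) with $\theta=2(1-\sigma_i(\rho))$. For a.e.\ $\rho$,
\[
\rho I'\ge\fint\Big(\rho^2(\partial_\rho U)^2+\theta^2U^2+\theta(n-2)U^2\Big)\ge2\theta I.
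\]
Integrate from $2r$ to $1$. Since $I(1)\le C$ and, by subharmonicity, $M_i(x,r)^2\le Cf(2r)\le CI(2r)$, we obtain \eqref{upper}. Comparing \eqref{upper} with Lemma \ref{nondeg} and taking logarithms gives \eqref{half}.
\end{proof}

\begin{proposition}\label{contact}
Let $x\in K_i\cap K_j$ with $i\ne j$. Then the set $\{u_i=u_j=0\}$ has density zero at $x$, the point $x$ lies in $\Omega$, and it belongs to no third support.
\end{proposition}

\begin{proof}
Adding \eqref{half} for $i$ and $j$ gives $\int_0^1(1-\sigma_i-\sigma_j)\,d\rho/\rho<\infty$, with a nonnegative integrand. Hence
\[
\int_0^r(1-\sigma_i-\sigma_j)\rho^N\,d\rho=o(r^{N+1}).
\]
So the cylinder $\{u_i=u_j=0\}\times\R$ has density zero at $(x,0)$, which is the first assertion. The second follows, because a Lipschitz domain has an exterior cone at each boundary point. If $x$ belonged to three supports, adding \eqref{half} for them would give $-\frac12\log(1/r)\ge-3C$ for all small $r$, which is false.
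\end{proof}

\subsection{Lipschitz continuity and return to partitions}

\begin{proposition}\label{lip}
Each $u_i$ is continuous in $\R^N$ and locally Lipschitz in $\Omega$. It solves $-\Delta u_i=\lambda_iu_i$ in the open set $\Omega_i:=\{u_i>0\}\subset\Omega$.
\end{proposition}

\begin{proof}
We first show that $\mu_i(B_r(x))\le Cr^{N-1}$ whenever $B_{2r}(x)\subset\Omega$ and $4r\le r_0$. Take a standard cutoff $\varphi\in C_c^\infty(B_{2r}(x))$ equal to $1$ on $B_r(x)$.

Suppose that $B_{2r}(x)$ contains a point $y\in K_j$ with $j\ne i$. At $y$, use \eqref{upper} for $i$, the inequality $1-\sigma_i\ge\sigma_j$, and \eqref{half} for $j$. They give $M_i(y,4r)\le Cr$, so
\[
\int\varphi\,d\mu_i=\int u_i(\Delta\varphi+\lambda_i\varphi)\le Cr^{N-1}.
\]
If there is no such point, $u_i+r\varphi$ may replace $u_i$. Then \eqref{AM1} gives $-2r\int\varphi\,d\mu_i+r^2e_i(\varphi)\ge-Cr^N$, and the same bound follows.

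The average of $u_i$ on $\partial B_r(x)$ has $r$-derivative $\Delta u_i(B_r(x))/|\partial B_r|$, which is therefore bounded. So the averages $\fint_{B_r(x)}u_i$ converge locally uniformly in $\Omega$ to a continuous representative of $u_i$, with error $O(r)$. If $u_i(x)=0$, then \eqref{mean} gives $M_i(x,r)\le Cr$ for small $r$, locally uniformly in $x\in\Omega$.

In $\{u_i>0\}\cap\Omega$ variations of both signs are admissible, so the equation holds. The interior gradient estimate in the balls $B_d(y)$, with $d=\dist(y,\{u_i=0\})$, now gives the local Lipschitz bound.

Finally, at $x\in\partial\Omega$ the exterior cone gives $1-\sigma_i(\rho)\ge c>0$ for small $\rho$. So $M_i(x,r)\to0$ by \eqref{upper}.
\end{proof}

\begin{corollary}\label{equiv}
The sets $\Omega_i$ are connected and solve \eqref{P}. Conversely, every solution $(\omega_1,\dots,\omega_k)$ of \eqref{P} has connected elements and comes from a minimizer $u$ of \eqref{R}, with $\omega_i\subset\{u_i>0\}$ and $\{u_i>0\}\setminus\omega_i$ of zero capacity.
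\end{corollary}

\begin{proof}
Given a competitor $(\omega_i)$ in \eqref{P}, let $v_i\ge0$ be a first eigenfunction of $\omega_i$ supported in a single component. Then $V(v)\le a$ and $\sum_i\lambda(\omega_i)=J(v)\ge J(u)$. On the other hand, $u_i\in H^1_0(\Omega_i)$ and $\sum_i|\Omega_i|=a$. So $(\Omega_i)$ solves \eqref{P}, and the two infima agree.

If $(\omega_i)$ is any solution, then $v$ minimizes \eqref{R}, and $V(v)=a$ by Proposition \ref{mult}. Hence the chosen component is all of $\omega_i$, and $v_i>0$ on it. Lastly, the continuous function $v_i\in H^1_0(\omega_i)$ vanishes quasi-everywhere outside $\omega_i$.
\end{proof}

\section{Optimality conditions and blowups at two-phase points}\label{s4}

\begin{lemma}\label{slope}
Let $x_0\in\partial\Omega_i$ and $p\in\R^N$.
\begin{enumerate}
\item[(a)] If $u_i(x)\le(p\cdot(x-x_0))_++o(r)$ uniformly in $B_{2r}(x_0)$ along a sequence $r\to0$, then $|p|^2\ge\Lambda$.
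\item[(b)] If $x_0\in\Gamma_{OP}(\partial\Omega_i)$ and $u_i(x)\ge p\cdot(x-x_0)+o(|x-x_0|)$, then $|p|^2\le\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $x_0=0$ and $p=\alpha e_N$ with $\alpha>0$. The case $p=0$ is excluded in (a) by Lemma \ref{nondeg}, and is trivial in (b). The polynomial
\[
q(x)=|x'|^2-Nx_N^2+2Nx_N-\tfrac12
\]
has $\Delta q=-2$ and $q(0)<0$. It is at least $\frac12$ on the upper unit hemisphere, so $q\ge\frac14$ on $\partial B_1\cap\{x_N\ge-\eta\}$ for small $\eta>0$. Put $q_r(x)=rq(x/r)$. We fix a small $\delta>0$ and then take $r$ small.

\smallskip
(a) Let $\psi=\alpha x_N+\delta q_r$, and take $\eta\le\delta/(8\alpha)$. On $\partial B_r\cap\{x_N\ge-\eta r\}$ we have $\psi\ge\alpha(x_N)_++\delta r/8\ge u_i$. On the rest of $\partial B_r$, $u_i$ vanishes by the hypothesis and Lemma \ref{nondeg}. So $\zeta=(u_i-\psi_+)_+\chi_{B_r}$ belongs to $H^1_0(B_r)$.

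Passing to $v_i=u_i-\zeta$ removes the set $S=B_r\cap\{\psi\le0<u_i\}$, and $|S|>0$ because $\psi(0)<0$. Since $\nabla v_i\cdot\nabla\zeta=(1-\chi_S)\nabla\psi\cdot\nabla\zeta$ and $\Delta\psi=-2\delta/r$,
\begin{align*}
e_i(v_i)&=-\int\big(2\nabla v_i\cdot\nabla\zeta+|\nabla\zeta|^2\big)+\lambda_i\int(u_i^2-v_i^2)\\
&\le\int_S\big(2\nabla\psi\cdot\nabla\zeta-|\nabla\zeta|^2\big)+\Big(2\lambda_i\|u_i\|_\infty-\frac{4\delta}r\Big)\int\zeta\ \le\ \int_S|\nabla\psi|^2.
\end{align*}
By \eqref{AM1}, $\Lambda-Cr\le(\alpha+C\delta)^2$. Let $r\to0$ and then $\delta\to0$.

\smallskip
(b) Let $\psi=\alpha x_N-\delta q_r$, with $\eta$ fixed and $\delta\max_{\overline B_1}|q|\le\alpha\eta$. On $\partial B_r$ we have $\psi\le\alpha x_N-\delta r/4\le u_i$ where $x_N\ge-\eta r$, and $\psi\le0$ elsewhere. So $\zeta=(\psi-u_i)_+\chi_{B_r}\in H^1_0(B_r)$, and $\zeta(0)>0$.

The function $v_i=u_i+\zeta$ is admissible, as $B_r\subset\Omega$ meets no other phase. It adds the set $S=B_r\cap\{u_i=0<\psi\}$, on which $\nabla\zeta=\nabla\psi$ a.e. By \eqref{AM1},
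\[
-(\Lambda+Cr)|S|\le e_i(v_i)\le\int\big(2\nabla\psi\cdot\nabla\zeta-|\nabla\zeta|^2\big)\le-\frac{4\delta}r\int\zeta-(\alpha-C\delta)^2|S|.
\]
Thus $|S|>0$ and $(\alpha-C\delta)^2\le\Lambda+Cr$. We conclude as before.
\end{proof}

\begin{proposition}\label{blowup}
Let $x_0\in\partial\Omega_1\cap\partial\Omega_2$ and $w=u_1-u_2$. Every locally uniform limit of $w_{x_0,r}(x)=w(x_0+rx)/r$ along a sequence $r\to0$ is a linear function $p\cdot x$ with $|p|^2\ge\Lambda$.
\end{proposition}

\begin{proof}
By Proposition \ref{contact}, a neighborhood of $x_0$ lies in $\Omega$ and meets no other phase. Given $\varphi\in C_c^\infty(\R^N)$, let $\varphi_r(x)=r\varphi((x-x_0)/r)$ and
\[
v=\big((w+\varphi_r)_+,\ (w+\varphi_r)_-,\ u_3,\dots,u_k\big).
\]
Volume can be gained only in $\{w=0\}$, which has density zero at $x_0$. So $s\le o(r^N)$. The Lipschitz bound gives $|s|+\sum_i|e_i(v_i)|=O(r^N)$, and the $L^2$ terms change by $O(r^{N+2})$. Thus \eqref{AM} becomes
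\[
\int\big(2\nabla w\cdot\nabla\varphi_r+|\nabla\varphi_r|^2\big)\ge-o(r^N).
\]
By weak convergence of the gradients, any limit $w_0$ satisfies $\int(2\nabla w_0\cdot\nabla\varphi+|\nabla\varphi|^2)\ge0$ for all $\varphi$. Hence $w_0$ is harmonic. It is also globally Lipschitz and vanishes at $0$, so it is linear. Lemma \ref{slope}(a), applied to $u_1=w_+$, gives the bound on $p$.
\end{proof}

\section{Regularity of the free boundary. Conclusion of the proof}\label{s5}

\subsection{One-phase points and obstacles}

The function $U_i$ is harmonic in its positivity set $\Omega_i\times\R$. Let $Q(x,t)=\sqrt\Lambda\,e^{\sqrt{\lambda_i}\,t}$. In the viscosity sense recalled before Theorem \ref{tCLS},
\begin{equation}\label{visc}
|\nabla U_i|\ge Q\ \text{ on }\partial\Omega_i\times\R,\qquad|\nabla U_i|=Q\ \text{ on }\Gamma_{OP}(\partial\Omega_i)\times\R.
\end{equation}
To see this, restrict the test function to a slice $\{t=\text{const}\}$ and apply Lemma \ref{slope}. A test function touching from below has zero $t$-derivative at the contact point, because $U_i$ vanishes on the vertical line through it.

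\begin{proposition}\label{onephase}
Near each point of $\Gamma_{OP}(\partial\Omega_i)$, the singular points of $\partial\Omega_i$ form a set with the properties listed in Theorem \ref{main}(1b).
\end{proposition}

\begin{proof}
Work in a small ball of $\Omega$ that meets no other phase. For a ball $B_r$ inside it, let $\mathcal F(v)=\int_{B_r}(|\nabla v|^2+\Lambda\chi_{\{v>0\}})$. Take $v\in u_i+H^1_0(B_r)$. Replacing $v$ by $v_+$, we may assume $v\ge0$. By \eqref{AM1},
\[
\mathcal F(u_i)\le\mathcal F(v)+\lambda_i\int_{B_r}(u_i^2-v^2)+Cr|s|.
\]
We have $\Lambda|s|\le\mathcal F(u_i)+\mathcal F(v)$. Moreover, Poincar\'e's inequality in $W^{1,1}_0(B_r)$ gives
\[
\int_{B_r}(u_i^2-v^2)\le C\int_{B_r}(u_i-v)_+\le Cr\int_{B_r\cap\{u_i>0\}}|\nabla(u_i-v)|\le Cr\big(\mathcal F(u_i)+\mathcal F(v)\big).
\]
So $\mathcal F(u_i)\le(1+Cr)\mathcal F(v)$, and Theorem \ref{tEE} applies. Outside its exceptional set, $\Omega_i$ is a $C^1$ epigraph. By \eqref{visc} and Theorem \ref{tCLS}(i), it is then a $C^{1,1/2}$ epigraph.
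\end{proof}

\begin{lemma}\label{obstacle}
Let $x_0\in\partial\Omega_i$, and let $\phi$ be $C^{1,\beta}$ near $x_0$, with $\phi(x_0)=0$ and $\nabla\phi(x_0)\ne0$. Suppose that, near $x_0$,
\[
\Omega_i\subset\{\phi>0\}\qquad\text{and}\qquad\partial\Omega_i\cap\{\phi>0\}\subset\Gamma_{OP}(\partial\Omega_i).
\]
Then near $x_0$ the set $\Omega_i$ is a $C^{1,\gamma}$ epigraph for each $\gamma<\min\{\beta,1/2\}$. If $\beta>1/2$, the point $x_0$ is regular.
\end{lemma}

\begin{proof}
By \eqref{visc}, Theorem \ref{tCLS}(ii) applies to $U_i$ in $\{\phi>0\}\times\R$ near $(x_0,0)$.
\end{proof}

\subsection{Two-phase points}

\begin{proposition}\label{twophase}
Every point of $\Gamma:=\partial\Omega_1\cap\partial\Omega_2$ is regular for both phases.
\end{proposition}

\begin{proof}
Let the point be $0$ and put $w=u_1-u_2$. We work in a neighborhood of $0$ in $\Omega$ that meets no other phase, and shrink it when needed.

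\smallskip
\textbf{Step 1} (the phases are $C^{1,1/3}$). The function $w$ is a viscosity solution of \eqref{TP}, with $f=\lambda_1u_1-\lambda_2u_2$. At one-phase points this is Lemma \ref{slope}. If $T$ touches $w$ from below at a point of $\Gamma$, blowing up with Proposition \ref{blowup} gives $|\nabla T_+|\le|p|\le|\nabla T_-|$ and $|p|^2\ge\Lambda$. The same holds for $-w$.

By Proposition \ref{blowup}, there is a small $r$ for which $w_{0,r}$ is as close as we wish to a linear function with slope at least $\sqrt\Lambda$. By the Lipschitz bound, so is $w_{y,r}$ for all $y\in\Gamma$ near $0$. The rescaled right-hand side is $O(r)$. Theorem \ref{tDSV} therefore gives vectors $p(y)$ with
\begin{equation}\label{expansion}
|w(x)-p(y)\cdot(x-y)|\le C|x-y|^{7/5}\qquad\text{for }y\in\Gamma\text{ and }x\text{ near }0,
\end{equation}
and $|p(y)|^2\ge\Lambda$ by Proposition \ref{blowup}.

Lemma \ref{whitney} yields a $C^{1,2/5}$ function $\phi\ge w$ that vanishes on $\Gamma$ and has $\nabla\phi(0)=p(0)$. It satisfies the hypotheses of Lemma \ref{obstacle} for $\Omega_1$. The same argument with $-w$ applies to $\Omega_2$. Taking $e_N$ along $p(0)$, we have near $0$
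\[
\Omega_1=\{x_N>g_1(x')\},\qquad\Omega_2=\{x_N<g_2(x')\},\qquad g_2\le g_1,\qquad g_1,g_2\in C^{1,1/3}.
\]
By Schauder estimates, $w$ is $C^{1,1/3}$ up to the boundary in each phase, with $\partial_Nw>0$. At $y\in\Gamma$, both one-sided gradients equal $p(y)$. At one-phase points, $|\nabla w|^2=\Lambda$ by Lemma \ref{slope}. In either case,
\begin{equation}\label{match}
|\nabla u_1|(x',g_1(x'))=|\nabla u_2|(x',g_2(x')).
\end{equation}

\smallskip
\textbf{Step 2} (the middle surface is $C^{1,2/3}$ at contact points). We use the partial hodograph transform of \cite{KN}. For $y$ near $0$ with $y_N\ne0$, define $z(y)$ by $w(y',z(y))=y_N$. Then $z$ is $C^{1,1/3}$ up to $\{y_N=0\}$ from each side, with trace $g_1$ from above and $g_2$ from below. Below, $\nabla z$ denotes its gradient off this hyperplane.

The function $F(\xi)=(1+|\xi'|^2)/\xi_N$ has positive definite Hessian on $\{\xi_N>0\}$. With the derivatives of $w$ evaluated at $(y',z(y))$, the chain rule gives
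\[
\nabla z=\frac{(-\nabla'w,1)}{\partial_Nw},\qquad DF(\nabla z)=-\big(2\nabla'w,|\nabla w|^2\big),\qquad\div DF(\nabla z)=-2\Delta w=2\ell y_N,
\]
where $\ell=\lambda_1$ for $y_N>0$ and $\ell=\lambda_2$ for $y_N<0$. By \eqref{match}, the last component of $DF(\nabla z)$ does not jump across $\{y_N=0\}$. So $DF(\nabla z)-\ell y_N^2e_N$ is divergence free in a full neighborhood of $0$.

Fix $\bar y=(\bar y',0)$ with $g_1(\bar y')=g_2(\bar y')$. There the two one-sided gradients of $z$ have a common value $\bar\xi$. Let $A=D^2F(\bar\xi)$. Since $|\nabla z-\bar\xi|\le C|y-\bar y|^{1/3}$, Taylor's formula gives
\[
\div(A\nabla z+G)=0,\qquad|G(y)|\le C|y-\bar y|^{2/3}.
\]
Consider the linear involution $Ry=y-2y_NAe_N/A_{NN}$. It fixes $\{y_N=0\}$ pointwise, exchanges its two sides, and satisfies $RA=AR^T$. If $X$ is divergence free, so is $RX\circ R$. Hence $m=\frac12(z+z\circ R)$ satisfies
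\[
\div(A\nabla m+\widetilde G)=0,\qquad\widetilde G=\tfrac12(G+RG\circ R),\qquad|\widetilde G(y)|\le C|y-\bar y|^{2/3}.
\]
The jumps of $z$ and $z\circ R$ cancel. So $m$ is Lipschitz across $\{y_N=0\}$, where it equals $g:=\frac12(g_1+g_2)$, and $\nabla m$ is its distributional gradient. Lemma \ref{schauder} now gives
\begin{equation}\label{middle}
|g(y')-g(\bar y')-\nabla g(\bar y')\cdot(y'-\bar y')|\le C|y'-\bar y'|^{5/3},
\end{equation}
with $C$ independent of the contact point $\bar y$ near $0$.

\smallskip
\textbf{Step 3} (the exponent $1/2$). The function $x_N-g(x')$ is positive in $\Omega_1$, negative in $\Omega_2$, and zero on $\Gamma$. By \eqref{middle}, Lemma \ref{whitney} applies to it and to its opposite with $\beta=2/3$. The resulting functions $\phi$ satisfy the hypotheses of Lemma \ref{obstacle} for $\Omega_1$ and $\Omega_2$ respectively. As $2/3>1/2$, the point $0$ is regular for both.
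\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{main}]
Corollary \ref{equiv} gives existence and connectedness, and shows that it suffices to consider $\Omega_i=\{u_i>0\}$. Since $K_i=\overline{\Omega_i}$, Proposition \ref{contact} gives the decomposition of $\partial\Omega_i$.

Regular points form a relatively open set by definition, and two-phase points are regular by Proposition \ref{twophase}. This is (1a). So $\Sing(\partial\Omega_i\cap\Omega)$ is closed in $\Omega$ and contained in $\Gamma_{OP}(\partial\Omega_i)$, and (1b) follows from Proposition \ref{onephase}.

Finally, let $\Omega$ be $C^{1,1}$ and $x_0\in\partial\Omega_i\cap\partial\Omega$. By Proposition \ref{contact}, no other phase comes near $x_0$. Lemma \ref{obstacle}, with $\phi$ a local defining function of $\Omega$, shows that $x_0$ is regular. This is (2).
\end{proof}

\appendix
\section{Quoted results and two standard lemmas}

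\subsection{Quoted results}

\begin{theorem}[Friedland--Hayman \cite{FH}; see also {\cite[Section 5]{ACF}}]\label{tFH}
Let $n\ge3$ and $g\in H^1(\mathbb S^{n-1})$. If $\{g\ne0\}$ occupies a fraction $\sigma$ of the sphere and $\theta=2(1-\sigma)$, then
\[
\int|\nabla g|^2\ge\theta(\theta+n-2)\int g^2.
\]
\end{theorem}

For $\sigma<1/4$, the bound in \cite{FH} has the larger exponent $\frac12\log\frac1{4\sigma}+\frac32$.

\begin{theorem}[David--Engelstein--Toro \cite{DET}; Edelen--Engelstein {\cite[Theorem 1.1 and Section 1.4]{EE}}]\label{tEE}
Let $\Lambda>0$ and let $u\ge0$ be a continuous $H^1$ function in a ball $B\subset\R^N$. Suppose that
\[
\int_{B_r}\big(|\nabla u|^2+\Lambda\chi_{\{u>0\}}\big)\le(1+Cr)\int_{B_r}\big(|\nabla v|^2+\Lambda\chi_{\{v>0\}}\big)
\]
for all balls $B_r\Subset B$ and all $v\in u+H^1_0(B_r)$. Then there is a relatively closed set $\Sigma$ such that $\{u>0\}$ is a $C^{1,\beta}$ epigraph, for some $\beta>0$, near each point of $(B\cap\partial\{u>0\})\setminus\Sigma$. The set $\Sigma$ is empty if $N<N^*$. Otherwise it is $(N-N^*)$-rectifiable with locally finite $\mathcal H^{N-N^*}$ measure.
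\end{theorem}

Let $U\ge0$ be continuous and $X\in\partial\{U>0\}$, and consider $C^1$ functions $\Phi$ with $\Phi(X)=0$. We say that $|\nabla U|\ge Q$ at $X$ if $U\le\Phi_+$ near $X$ implies $|\nabla\Phi(X)|\ge Q(X)$. We say that $|\nabla U|\le Q$ at $X$ if $\Phi\le U$ near $X$ implies $|\nabla\Phi(X)|\le Q(X)$.

\begin{theorem}[De Silva--Ferrari--Salsa \cite{DFS}; Chang-Lara--Savin \cite{CLS}]\label{tCLS}
Let $D\subset\R^n$ be open and let $Q>0$ be Lipschitz. In a neighborhood of a point $X\in\partial\{U>0\}$, suppose that $U\ge0$ is continuous, vanishes outside $D$, is harmonic in $\{U>0\}$, and satisfies
\[
|\nabla U|\ge Q\ \text{ on }\partial\{U>0\},\qquad|\nabla U|=Q\ \text{ on }\partial\{U>0\}\cap D.
\]
\begin{enumerate}
\item[(i)] If $X\in D$ and $\{U>0\}$ is a $C^1$ epigraph near $X$, then it is a $C^{1,\gamma}$ epigraph near $X$ for each $\gamma<1$.
\item[(ii)] If $X\in\partial D$ and $D$ is $C^{1,\beta}$ near $X$, then $\{U>0\}$ is a $C^{1,\gamma}$ epigraph near $X$ for each $\gamma<\min\{\beta,1/2\}$. If $\beta>1/2$, this also holds for $\gamma=1/2$.
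\end{enumerate}
\end{theorem}

Part (i) follows from the flatness theorem of \cite{DFS}, as recalled in \cite[Section 2.3]{CLS}. Part (ii) is \cite[Section 3 and Theorem 1.1]{CLS}.

The last result concerns the problem
\begin{equation}\label{TP}
\begin{cases}
-\Delta w=f&\text{in }\{w\ne0\},\\
|\nabla w_\pm|^2=\Lambda&\text{on }\partial\{\pm w>0\}\setminus\partial\{\mp w>0\},\\
|\nabla w_+|^2=|\nabla w_-|^2\ge\Lambda&\text{on }\partial\{w>0\}\cap\partial\{w<0\}.
\end{cases}
\end{equation}
The boundary conditions are understood as in \cite[Lemma 2.5]{DSV}. A test function $T$ has smooth positivity and negativity sets, and is $C^2$ in each of them and $C^1$ up to its boundary. If $T$ touches $w$ from below at a free boundary point, one requires there
\begin{itemize}
\item $|\nabla T_+|^2\le\Lambda$ at a one-phase point of $\{w>0\}$;
\item $|\nabla T_-|^2\ge\Lambda$ at a one-phase point of $\{w<0\}$;
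\item $|\nabla T_-|^2\ge\max\{\Lambda,|\nabla T_+|^2\}$ at a two-phase point.
\end{itemize}
The same is required of $-w$.

\begin{theorem}[De Philippis--Spolaor--Velichkov \cite{DSV}]\label{tDSV}
Given $\Lambda,L>0$ and $\gamma\in(0,1/2)$, there are $\eps_0,C>0$ with the following property. Let $w$ be an $L$-Lipschitz viscosity solution of \eqref{TP} in $B_1$, with $f$ continuous and $0$ a two-phase point. Suppose that $|f|\le\eps_0$ and $|w-p\cdot x|\le\eps_0$ in $B_1$, for some $p$ with $\sqrt\Lambda\le|p|\le L$. Then, for some $\bar p\in\R^N$,
\[
|w(x)-\bar p\cdot x|\le C|x|^{1+\gamma}\qquad\text{in }B_1.
\]
\end{theorem}

This is the improvement of flatness \cite[Theorem 4.3]{DSV} with equal weights, iterated along a geometric sequence of radii. It is used in the same form in \cite[Section 6]{MST}.

\subsection{Two standard lemmas}

\begin{lemma}\label{whitney}
Let $B$ be an open ball, $K\subset B$ a nonempty compact set and $0<\beta<1$. Suppose that $f:B\to\R$ and $p:K\to\R^N$ satisfy
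\[
|f(x)-p(y)\cdot(x-y)|\le C|x-y|^{1+\beta}\qquad\text{for all }x\in B,\ y\in K.
\]
Then there is $\phi\in C^{1,\beta}(B)$ with $\phi\ge f$ in $B$, and with $\phi=0$ and $\nabla\phi=p$ on $K$.
\end{lemma}

\begin{proof}
The hypothesis gives $f=0$ on $K$. Comparing the expansions at $y,\tilde y\in K$ on a ball of radius comparable to $|y-\tilde y|$ gives $|p(y)-p(\tilde y)|\le C|y-\tilde y|^\beta$. Whitney's extension theorem \cite[Chapter VI]{Stein} provides $\phi_0\in C^{1,\beta}$ with $\phi_0=0$ and $\nabla\phi_0=p$ on $K$. Then $|f-\phi_0|\le C\dist(\cdot,K)^{1+\beta}$.

Let $d$ be the regularized distance from $K$ \cite[Chapter VI]{Stein}. It is comparable to $\dist(\cdot,K)$ and satisfies $|\nabla d|+d|D^2d|\le C$ off $K$, so $d^{1+\beta}\in C^{1,\beta}(B)$. Take $\phi=\phi_0+C'd^{1+\beta}$ with $C'$ large.
\end{proof}

\begin{lemma}\label{schauder}
Let $A$ be a constant symmetric positive definite matrix and $0<\beta<1$. Suppose that a Lipschitz function $m$ solves $\div(A\nabla m+G)=0$ in $B_1$, with $|G(x)|\le C_0|x|^\beta$. Then $m$ differs from an affine function by at most $C|x|^{1+\beta}$ in $B_{1/2}$. The constant $C$ depends only on $N$, $\beta$, $C_0$, $\|m\|_\infty$ and the ellipticity of $A$.
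\end{lemma}

\begin{proof}
Let $E$ be the fundamental solution of $\div(A\nabla\,\cdot)$, and set
\[
W(x)=\int_{B_1}\big[\nabla E(x-y)-\nabla E(-y)-D^2E(-y)x\big]\cdot G(y)\,dy.
\]
For $|y|>2|x|$ the bracket is $O(|x|^2|y|^{-N-1})$. For $|y|\le2|x|$ it is $O(|x-y|^{1-N}+|x||y|^{-N})$. Hence $|W(x)|\le C|x|^{1+\beta}$. The bounded function $m+W$ solves the homogeneous equation in $B_1$, and Taylor's formula for it finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAC} N. Aguilera, H. W. Alt, L. A. Caffarelli, An optimization problem with volume constraint, \emph{SIAM J. Control Optim.} 24 (1986).

\bibitem{Alm} F. J. Almgren, Existence and regularity almost everywhere of solutions to elliptic variational problems with constraints, \emph{Mem. Amer. Math. Soc.} 4 (1976).

\bibitem{ACF} H. W. Alt, L. A. Caffarelli, A. Friedman, Variational problems with two phases and their free boundaries, \emph{Trans. Amer. Math. Soc.} 282 (1984).

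\bibitem{ASST} P. Andrade, E. Moreira dos Santos, M. S. Santos, H. Tavares, Spectral partition problems with volume and inclusion constraints, \emph{SIAM J. Math. Anal.} 56 (2024).

\bibitem{BHP} T. Brian\c con, M. Hayouni, M. Pierre, Lipschitz continuity of state functions in some optimal shaping, \emph{Calc. Var. Partial Differential Equations} 23 (2005).

\bibitem{BL} T. Brian\c con, J. Lamboley, Regularity of the optimal shape for the first eigenvalue of the Laplacian with volume and inclusion constraints, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009).

\bibitem{BV} D. Bucur, B. Velichkov, Multiphase shape optimization problems, \emph{SIAM J. Control Optim.} 52 (2014).

\bibitem{CL} L. A. Caffarelli, F.-H. Lin, An optimal partition problem for eigenvalues, \emph{J. Sci. Comput.} 31 (2007).

\bibitem{CLS} H. Chang-Lara, O. Savin, Boundary regularity for the free boundary in the one-phase problem, \emph{Contemp. Math.} 723 (2019); arXiv:1709.03371.

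\bibitem{CTV} M. Conti, S. Terracini, G. Verzini, On a class of optimal partition problems related to the Fu\v c\'ik spectrum and to the monotonicity formulae, \emph{Calc. Var. Partial Differential Equations} 22 (2005).

\bibitem{DET} G. David, M. Engelstein, T. Toro, Free boundary regularity for almost-minimizers, \emph{Adv. Math.} 350 (2019).

\bibitem{DSV} G. De Philippis, L. Spolaor, B. Velichkov, Regularity of the free boundary for the two-phase Bernoulli problem, \emph{Invent. Math.} 225 (2021); arXiv:1911.02165.

\bibitem{DFS} D. De Silva, F. Ferrari, S. Salsa, Regularity of the free boundary for two-phase problems governed by divergence form equations and applications, \emph{Nonlinear Anal.} 138 (2016).

\bibitem{EE} N. Edelen, M. Engelstein, Quantitative stratification for some free-boundary problems, \emph{Trans. Amer. Math. Soc.} 371 (2019); arXiv:1702.04325.

\bibitem{FV} L. Ferreri, B. Velichkov, A one-sided two phase Bernoulli free boundary problem, arXiv:2309.01749.

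\bibitem{FH} S. Friedland, W. K. Hayman, Eigenvalue inequalities for the Dirichlet problem on spheres and the growth of subharmonic functions, \emph{Comment. Math. Helv.} 51 (1976).

\bibitem{KN} D. Kinderlehrer, L. Nirenberg, Regularity in free boundary problems, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 4 (1977).

\bibitem{MST} D. Mazzoleni, M. S. Santos, H. Tavares, Free boundary regularity for a spectral optimal partition problem with volume and inclusion constraints, arXiv:2409.14916.

\bibitem{RTV} E. Russ, B. Trey, B. Velichkov, Existence and regularity of optimal shapes for elliptic operators with drift, \emph{Calc. Var. Partial Differential Equations} 58 (2019).

\bibitem{STV} L. Spolaor, B. Trey, B. Velichkov, Free boundary regularity for a multiphase shape optimization problem, arXiv:1810.06963.

\bibitem{Stein} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

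\end{thebibliography}

\end{document}
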